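\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Mixing of Cremona transformations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Cremona transformation $g$ of $\P^n$ over a finite field $F$ is,
away from a few points, a permutation of $\P^n(F)$. Shepherd-Barron [SB]
observed that the round functions of DES and AES are of this kind. For
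$n=2$ he proposed, as a guard against weak keys, the translation length
$L(g)$ of $g$ on the hyperbolic space of [CL]. The proposal rests on an
analogy with chaos over the complex numbers, and leaves open whether
$L(g)$ says anything about the permutation.

Here we show that, over a large finite field, $L(g)$ is exactly the rate at
which $g$ mixes, and we determine the obstructions to mixing. We also
prove mixing, with its exact rate, in every dimension, for every
non-linear Cremona transformation composed with almost any linear key.
The key is fixed, is the same in every round and may be known to the
observer. Only the starting point is random.

Let $F$ have $q$ elements and characteristic $p$, and let $n\ge2$. A
\emph{test of type $(d,M)$} is a polynomial $P(z,w)\in F[z_1,\dots,z_n,w]$
of total degree at most $M$ which, as a polynomial in $w$, is monic and
separable of degree at most $d$. Its \emph{outcome} at $z\in F^n$ is the
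list of the degrees of the irreducible factors of $P(z,w)\in F[w]$. For example,
a test can report the quadratic character of a rational function of $z$
or, if $p=2$, its trace to $\mathbb F_2$.

Choose a test $P_j$ of type $(d,M)$ for each time $j$ with $|j|\le T$, and
apply it to $g^j(z)$. A \emph{past statistic} $\Phi(z)$ is any function,
of modulus at most $1$, of the outcomes at the times $j\le0$. A
\emph{future statistic} $\Psi(z)$ is such a function of the outcomes at
the times $j\ge N$. At the $O(q^{n-1})$ points where something is
undefined their values are arbitrary. Write $\av{\ }_X$ for the average over a
subset $X$ of $\P^n(F)$. Say that $g$ \emph{mixes $X$ in $N$ steps} if
$$\av{\Phi\Psi}_X=\av{\Phi}_X\av{\Psi}_X+O(q^{-1/2})$$
for all choices of tests and statistics. Throughout, $D$ is a bound for
$\deg g$. Implied constants, and quantities said to be \emph{bounded},
depend at most on $n,D,d,M$ and $T$. They do not depend on $F$, $p$ or $g$.

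\begin{theorem}\label{A} (= Theorem \ref{generic})
Let $f$ be a Cremona transformation of $\P^n_F$ of degree $a$, where $2\le a\le D$,
and let $a'=\deg f^{-1}$. For all keys $\alpha\in PGL_{n+1}(F)$ outside a
set of density $O(1/q)$, the map $g=f\alpha$ mixes $\P^n(F)$ in $N$ steps whenever
$$N\ge \frac{\log M}{\log a}+\frac{\log M}{\log a'}+c(n,D,d).$$
\end{theorem}

This covers the model of AES in [SB], without its key schedule, in which $f$ is a Galois twist of
the standard involution.

In the plane no genericity is needed. Say that $g$ is \emph{of group
type} if, over $\overline F$, there is a separable dominant rational map
$\pi:G\dashrightarrow\P^2$ with $g\pi=\pi\tilde g$, where $G$ is $\GG_m^2$,
$\GG_a^2$ or an abelian surface and $\tilde g$ is a group automorphism
followed by a translation. For hyperbolic $g$ this is impossible unless $\exp L(g)$ is an
algebraic unit or a power of $p$. The \emph{core} of $g$ is the compositum of
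all the finite Galois covers of $\P^n_{\overline F}$, ramification allowed, to which some power of $g$ lifts.

\begin{theorem}\label{B} Let $g\in Cr_2(F)$.

(1) (= Theorem \ref{core}) The core of $g$ has finite degree if and only if
$g$ is hyperbolic and not of group type. Its degree is then at most a number $b(D)$.

(2) (= Theorem \ref{plane}) In that case, up to $O(q)$ points, $\P^2(F)$ is a
disjoint union of at most $b(D)$ cells, which are permuted by $g$ and do not
depend on the tests. The map $g$ mixes each cell in $N$ steps whenever
$$N\ge \frac{2\log M}{L(g)}+c(D,d).$$
\end{theorem}

Both thresholds are sharp up to the additive constant (Remark
\ref{sharp}). There can be more than one cell, even for a Feistel round
function (Remark \ref{weak}), so hyperbolicity alone does not exclude weak
keys. The following finite check does exclude extra cells.

\begin{theorem}\label{C} (= Theorem \ref{check})
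Let $g$ be a non-linear Cremona transformation of $\P^n$. Suppose that the
image of each hypersurface contracted by $g$ contains a point $z$ such that,
for some $r$, $g$ is a local isomorphism at $z,\dots,g^{r-1}(z)$ and
$z,\dots,g^r(z)$ lie on no hypersurface of degree $n(n+1)$. Then the core of $g$ is trivial.
\end{theorem}

So in the plane it is enough to find, in each of these orbits, $28$ points
that lie on no sextic. Then $g$ is hyperbolic and there is only one cell.
Compare the check on $12$ points by which [SB] certifies that a
special quadratic transformation is hyperbolic.

Two further properties that [SB] asks of a round function are the absence of
Siegel discs and sensitivity to initial conditions.

\begin{theorem}\label{E} Suppose that the core of $g$ is trivial.

(1) (= Theorem \ref{cycles}) As $q\to\infty$, almost every point lies on a cycle
along which the outcomes of a given test have almost the same distribution as on $\P^n(F)$.

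(2) (= Theorem \ref{sensitive}) If $n=2$ then, for all but a bounded
number of $\tau\in PGL_3(F)$, future statistics of $z$ and of $\tau(z)$ have
covariance $O(q^{-1/2})$ whenever $N\ge\log M/L(g)+c(D,d)$.
\end{theorem}

Over $\mathbb C$, mixing is known for large classes of birational maps;
see [DV] and its references. Over finite fields, Roberts and Vivaldi [RV]
have studied a conjectural random model for reversible maps, and Ostafe and Shparlinski [OS] have deduced bounds for
exponential sums from the growth of degrees in certain triangular systems. Liu,
Tessaro and Vaikuntanathan [LTV] prove independence results for block ciphers by
averaging over independent round keys. The use of Chebotarev's theorem in
dynamics goes back to Odoni [O], who applied it to the tower of
preimages. A birational map has no such tower, and our covers come from
the tests instead. The notion of the core is borrowed from difference algebra [B].

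Theorem \ref{A} is proved by showing that every hypersurface expands
exponentially in one direction of time. For Theorem \ref{B} we attach to each cover
two canonical heights, modelled on Silverman's heights for points [Si]. They
control wild as well as tame ramification. We then bound the core by means of
the rigidity results of [SB] and the bounds of Blanc and Cantat [BC].

The results have two limitations. They have content only when $q$ is
large compared with the other parameters, so they say nothing about
AES as it is deployed. Also, the constants in Theorems \ref{B} and
\ref{E}(2) come from noetherian arguments and are not made explicit.

\section{Background and motivation: statistical tests and covers}

Linear cryptanalysis looks for a correlation between one bit computed
from the plaintext and one computed from the ciphertext. When the bits
are outcomes of tests and $q$ is large, such a correlation can come only from a cover that the two
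tests have in common. This section makes that precise.

Put $k=\overline F$ and $K=k(z_1,\dots,z_n)$. Extend $g^*$ to an automorphism
$\gamma$ of a separable closure $K^s$. A \emph{cover} is a finite Galois
extension $C$ of $K$ inside $K^s$. The cover $\gamma C$ does not depend on the
choice of $\gamma$. Say that $C$ is \emph{invariant} if $\gamma C=C$ and
\emph{periodic} if $\gamma^mC=C$ for some $m>0$. A periodic cover lies in an invariant one, and a
subcover of a periodic cover is periodic. The core $K_g$ is
the union of the invariant covers.

Let $\P^n_j$ be the model of $K$ with co-ordinates $\gamma^jz_1,\dots,\gamma^jz_n$. The
natural map $\P^n_j\dashrightarrow\P^n_{j+1}$ is $g$. Since branch loci are pure
and $\P^n_k$ is simply connected, every cover $C\ne K$ is ramified along a
non-empty hypersurface in each $\P^n_j$ and is \'etale elsewhere.

Let $A_j$ be the splitting field of $P_j$ over $K$. The branch locus of
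$\gamma^jA_j$ in $\P^n_j$ lies in the union of the discriminant of $P_j$ and
the hyperplane at infinity. So its degree is at most $M'=d^2M+1$. Form the composita
$$A_-=\prod_{-T\le j\le0}\gamma^jA_j,\qquad A_+=\prod_{N\le j\le T}\gamma^jA_j.$$

If a cover $C$ is Galois over $F(z)$, let $G(C)$ be the set of elements of
$\Gal(C/F(z))$ that induce the $q$th power map on $k$. It has $[C:K]$
elements, and each unramified point $z\in\P^n(F)$ has a Frobenius conjugacy
class in it. We use the uniform Chebotarev theorem [E, Theorem 3]: if $C$ is
a compositum of a bounded number of splitting fields of tests of bounded type, then each
conjugacy class $\mathcal C\subset G(C)$ occurs for a proportion
$|\mathcal C|/[C:K]+O(q^{-1/2})$ of the points. The set of these points is a
\emph{cell} of $C$. If $C$ is invariant then conjugation by $\gamma$ permutes the
classes, so that $g$ permutes the cells, up to $O(q^{n-1})$ points.

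\begin{lemma}\label{transfer}
Let $C$ be the splitting field of a test of bounded type; for example, $C=K$. If
$CA_-\cap CA_+=C$, then $g$ mixes each cell of $C$ in $N$ steps.
\end{lemma}
\begin{proof}
After clearing denominators in $P_j(g^j(z),w)$, we see that $\gamma^jA_j$ is the
splitting field of a test of bounded type. Outside a hypersurface of bounded
degree, the outcome at time $j$ is the cycle type of Frobenius on the roots of this polynomial. So
$\Phi$ and $\Psi$ are given by class functions on $G(CA_-)$ and $G(CA_+)$. The hypothesis gives
$$G(CA_-A_+)=G(CA_-)\times_{G(C)}G(CA_+).$$
Therefore these functions are independent on the fibre over each element of $G(C)$.
Their means on that fibre depend only on the conjugacy class of the element. Now apply Chebotarev's theorem.
\end{proof}

\begin{theorem}\label{cycles}
Suppose that $K_g=K$. Let $\hat g$ be any permutation of $\P^n(F)$ that agrees with $g$ wherever $g$
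is a local isomorphism, and let $\phi$ be a function, of modulus at most $1$, of the
outcome of a test. Let $\bar\phi(z)$ be the average of $\phi$ over the
$\hat g$-cycle through $z$. Then $\av{|\bar\phi-\av\phi|^2}\to0$ as $q\to\infty$,
at a rate that depends only on $n,D,d,M$.
\end{theorem}
\begin{proof}
Let $A$ be the splitting field of the test. If $A\cap\gamma^jA\ne K$, then
$C=\gamma^jC'$ for some non-trivial subcovers $C,C'$ of $A$. Since these are not
periodic, each pair $(C,C')$ occurs for at most one $j$. So there are at most
$e=e(d)$ such $j$.

Put $\psi=\phi-\av\phi$. Averaging over cycles is the orthogonal projection onto
the $\hat g$-invariant functions. So, for every $T$, Lemma \ref{transfer} (applied to two times only) gives
$$\av{|\bar\psi|^2}\le\Big\langle\Big|\frac1T\sum_{j=1}^T\psi\circ\hat g^j\Big|^2\Big\rangle
\le\frac{4e}{T}+O(q^{-1/2}).$$
Let $q$, and then $T$, tend to infinity.
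\end{proof}

In particular, the outcomes of the test are equidistributed on every
$\hat g$-invariant set whose density is bounded below, however that set is defined.

\section{Hyperbolic space}

In this section $n=2$. We recall what is needed from [CL] and [BC]. The
N\'eron--Severi spaces of the smooth projective models of a surface form a direct system. Its completed
limit is a Hilbert space with a form of signature $(1,\infty)$, and nef classes lie in
the closed positive cone. Let $\ell$ be the class of a line and put
$\ell_j=g^{j*}\ell$, so that $(\ell.\ell_j)=\deg g^j$.

Suppose that $g$ is hyperbolic, and put $\lambda=\exp L(g)$. Then
$1.176<\lambda\le D$, where the lower bound is the gap theorem of [BC]. The ends of the
axis of $g$ are isotropic vectors $\theta^\pm$ with
$$g^*\theta^\pm=\lambda^{\pm1}\theta^\pm,\qquad(\ell_j.\theta^\pm)=\lambda^{\mp j}.$$
They are the limits of $\ell_j/\deg g^j$ as $j\to\pm\infty$, so they are limits of nef classes.

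\begin{lemma}\label{lorentz}
Let $e$ be a unit vector in the positive cone, and let $\theta,\theta'$ be isotropic with
$(e.\theta)=(e.\theta')=1$. For every $x$ in the closed positive cone,
$$(\theta.x)\le2(e.x)\quad\text{and}\quad(\theta.\theta')(e.x)\le2\,((\theta+\theta').x).$$
\end{lemma}
\begin{proof}
Write $x=x_0e+y$, $\theta=e+u$ and $\theta'=e+u'$, with $y,u,u'\in e^\perp$. In the Hilbert
norm on $e^\perp$ we have $|y|\le x_0$ and $|u|=|u'|=1$. If $\kappa=(\theta.\theta')$, then
$|u+u'|=\sqrt{4-2\kappa}\le2-\kappa/2$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{axis}
We have $(\theta^+.\theta^-)\ge1/(40D)$. Every Cremona transformation that fixes the axis of $g$
pointwise has degree at most $160D$.
\end{lemma}
\begin{proof}
Put $\kappa=(\theta^+.\theta^-)$. Then $\ell=(\theta^++\theta^-)/\kappa+u$, where $u$ is orthogonal to
$\theta^\pm$ and $(u.u)=1-2/\kappa$. Since $(u.g^*u)\ge(u.u)$,
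$$D\ge(\ell.g^*\ell)\ge1+(\lambda+\lambda^{-1}-2)/\kappa>1/(40\kappa).$$
The distance $\rho$ from $\ell$ to the axis satisfies $\cosh^2\rho=2/\kappa\le80D$, and a
transformation that fixes the axis has degree at most $\cosh2\rho$.
\end{proof}

Taking $e=\ell_j$ in Lemma \ref{lorentz} gives, for $x$ in the closed positive cone,
\begin{equation}\label{compare}
\tfrac12\lambda^{\pm j}(\theta^\pm.x)\le(\ell_j.x)\le
80D\big(\lambda^j(\theta^+.x)+\lambda^{-j}(\theta^-.x)\big).
\end{equation}

\section{Hypersurfaces and general position}

Now $n$ is arbitrary, $\deg g=a\ge2$ and $\deg g^{-1}=a'$. Recall that $2\le a'\le a^{n-1}$.
The ramification divisor of $g$ is $\sum k_iE_i$, where the $E_i$ are the irreducible
hypersurfaces that $g$ contracts and each $k_i\ge1$. It has degree $(n+1)(a-1)$. Let $z_i$ be
any point in the closure of $g(E_i)$.

\begin{lemma}\label{pull}
Let $\Gamma$ be a reduced hypersurface of degree $m$, and let $\Gamma'$ be its strict transform under $g^{-1}$. Then
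$$\deg\Gamma'\ge am-(n+1)(a-1)\max_i\mult_{z_i}\Gamma.$$
\end{lemma}
\begin{proof}
We have $g^*\Gamma=\Gamma'+\sum v_i(\Gamma)E_i$, where $v_i$ is the divisorial valuation
that $E_i$ defines on the target. So it is enough to show that $v_i(\Gamma)\le k_i\mult_{z_i}\Gamma$.

By Zariski's lemma, $v_i$ becomes a divisor after its centre is blown up finitely many times.
We work near the generic points of the successive centres $Z_0,Z_1,\dots$, where
everything is smooth. Let $e_s$ be the value of $v_i$ on the ideal of $Z_s$, and let $\mu_s$ be
the multiplicity along $Z_s$ of the strict transform of $\Gamma$. Then
$$v_i(\Gamma)=\sum\mu_se_s,\qquad k_i=\sum(\operatorname{codim}Z_s-1)e_s\ge\sum e_s,$$
and $\mu_s\le\mu_0\le\mult_{z_i}\Gamma$.
\end{proof}

The next lemma is the Waldschmidt--Skoda inequality.

\begin{lemma}\label{WS}
If a hypersurface of degree $m$ has multiplicity at least $\mu>0$ at each point of a
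finite set, then that set lies on a hypersurface of degree at most $nm/\mu$.
\end{lemma}
\begin{proof}
We can assume that $\mu$ is an integer. Let $I$ be the homogeneous ideal of the set. The $n$th power
of the equation of the hypersurface lies in the symbolic power $I^{(n\mu)}$, and
$I^{(n\mu)}\subset I^\mu$ by [HH].
\end{proof}

\begin{theorem}\label{check}
Under the hypotheses of Theorem \ref{C}, $K_g=K$.
\end{theorem}
\begin{proof}
Take the $z_i$ to be the given points. Let $\Gamma$, of degree $m>0$, be the branch locus
of a non-trivial invariant cover. Wherever $g$ is a local isomorphism it identifies
$\Gamma$ with itself. So $\Gamma'\subset\Gamma$, and Lemma \ref{pull} gives
$\mult_{z_i}\Gamma\ge m/(n+1)$ for some $i$. The multiplicity is the same at each of
$z_i,\dots,g^r(z_i)$. By Lemma \ref{WS} these points lie on a hypersurface of degree $n(n+1)$, a contradiction.
\end{proof}

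Put $\nu=2n(n+1)$ and $s=\binom{n+\nu}{n}$. Say that a point $z\in\P^n(k)$ is \emph{$r$-general for} a
transformation $h$ if $h$ is a local isomorphism at $z,h(z),\dots,h^r(z)$ and no hypersurface
of degree $\nu$ contains $s$ terms of this sequence. Say that $g$ is \emph{in $r$-general
position} if, for both $h=g$ and $h=g^{-1}$, there is a point $r$-general for $h$
\begin{itemize}
\item in the image of each hypersurface contracted by $h$, and
\item on each hypersurface contracted by $h^{-1}$.
\end{itemize}
If $r\ge s$, this implies the hypotheses of Theorem \ref{C}.

\begin{proposition}\label{most}
Let $f$ have degree between $2$ and $D$. Then $f\alpha$ is in $r$-general position for all
$\alpha\in PGL_{n+1}(F)$ outside a set of density at most $c(n,D,r)/q$.
\end{proposition}
\begin{proof}
Since $(f\alpha)^{-1}$ is linearly conjugate to $f^{-1}\alpha^{-1}$, we need only consider
$h=f\alpha$. The subvarieties in the definition then do not depend on $\alpha$, and their number is bounded.
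So fix a point $z\in\P^n(k)$ on one of them.

Write $f=(f_0:\dots:f_n)$, and let $\Theta$ be the product of $f_0$ and an equation of the
ramification divisor of $f$. Iterating the formula for $f\alpha$ gives vectors $z^{(j)}$,
starting from $z^{(0)}=z$, whose entries are polynomials in the entries of $\alpha$. The point
$z$ is $r$-general provided that none of the following polynomials vanishes at $\alpha$: the
$\Theta(\alpha z^{(j)})$ for $j\le r$, and the $s\times s$ determinants obtained by evaluating
the monomials of degree $\nu$ at $s$ of the $z^{(j)}$. The number and the degrees of these polynomials are bounded in
terms of $n,D,r$. By the Schwartz--Zippel lemma it is therefore enough to find one $\alpha$, over
$k((t))$, at which none of them vanishes.

Choose a point $o$ with $\Theta(o)\ne0$ and $f(o)\ne z$. Take affine co-ordinates $x$ centred at
$f(o)$ in which $z=(1,\dots,1)$. Take affine co-ordinates $y$ centred at $o$ in which $f$
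has the expansion $x=y+O(y^2)$. Put $w_i=W+(\nu+1)^i$, where $W>\nu(\nu+1)^n$. Then $W\le w_i<2W$, and
the monomials in $x$ of degree at most $\nu$ have distinct weights when $x_i$ has weight $w_i$.

Define $\alpha$ by $y_i=t^{w_i}x_i$. By induction on $j$, the $i$th co-ordinate of $z^{(j)}$ has valuation
$jw_i$, because the non-linear terms have valuation at least $2jW$. So $\alpha z^{(j)}$ reduces to $o$ and
$\Theta(\alpha z^{(j)})\ne0$. A monomial of weight $\omega$ has valuation $j\omega$ at $z^{(j)}$. By the
rearrangement inequality, the expansion of each determinant has a unique term of least valuation.
\end{proof}

\begin{proposition}\label{expand}
Suppose that $g$ is in $r$-general position. Let $I$ be an interval of integers of length at most $r$. For $j\in I$ let
$\Gamma_j$ be an irreducible hypersurface of degree $m_j$, such that $g$ maps
each $\Gamma_j$ birationally onto the next. Suppose that $m_j$ is least when $j=j_0$. Then
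$$m_j\ge a^{j_0-j-c_1}\ \text{ for }j\le j_0,\qquad m_j\ge a'^{\,j-j_0-c_1}\ \text{ for }j\ge j_0,$$
where $c_1=c_1(n,D)$.
\end{proposition}
\begin{proof}
By symmetry we need only prove the first inequality. Take the $z_i$ to be $r$-general. Put
$m=m_{j_0}$ and $u_l=m_{j_0-l}$, and set
$$\mu_l=\max_i\mult_{z_i}\Gamma_{j_0-l}=\max_i\mult_{g^l(z_i)}\Gamma_{j_0}\le m.$$
Lemma \ref{pull} gives
\begin{equation}\label{rec}
u_{l+1}\ge au_l-(n+1)(a-1)\mu_l.
\end{equation}
By Lemma \ref{WS}, the points $g^l(z_i)$ at which $\Gamma_{j_0}$ has multiplicity at least $m/(2n+2)$ lie
on a hypersurface of degree $\nu$. So $\mu_l\ge m/(2n+2)$ for at most $s(n+1)(a-1)$ values of $l$.
For every other $l$, (\ref{rec}) and the inequality $m\le u_l$ give
$u_{l+1}\ge\frac12(a+1)u_l\ge\frac32u_l$.

There is therefore $c_1(n,D)$ such that the first $c_1$ steps, if $I$ allows that many, contain a run of
these other values that is long enough to give $u_l\ge(n+2)m$. From that point on, (\ref{rec}) gives
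$$u_{l+1}-(n+1)m\ge a\big(u_l-(n+1)m\big).$$
So $u_l\ge a^{l-c_1}$ for $l\ge c_1$. For smaller $l$ this is trivial.
\end{proof}

\begin{theorem}\label{generic}
If $g$ is in $2T$-general position and $N\ge\log M/\log a+\log M/\log a'+c(n,D,d)$,
then $A_-\cap A_+=K$. Consequently Theorem \ref{A} holds.
\end{theorem}
\begin{proof}
Contracted hypersurfaces have degree bounded in terms of $n$ and $D$. So there is $c_2=c_2(n,D)$ such that, in Proposition
\ref{expand}, $|j-j_0|\le c_2$ whenever $\Gamma_j$ is contracted by $g$ or $g^{-1}$. If $c$ is large
enough, there is an integer $j_1$ with
$$j_1>\frac{\log M'}{\log a}+c_1+c_2,\qquad N-j_1>\frac{\log M'}{\log a'}+c_1+c_2.$$
Suppose that $A_-\cap A_+\ne K$. This cover is ramified at some valuation $v$ which is a divisor on
$\P^n_{j_1}$. Then $v$ ramifies in $\gamma^iA_i$ for some $i\le0$ and in $\gamma^{i'}A_{i'}$ for some
$i'\ge N$. Let $I=[u,u']$ be the largest interval with $j_1\in I\subset[i,i']$ such that $v$ is a divisor
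$\Gamma_j$ on $\P^n_j$ for every $j\in I$. Define $j_0$ as in Proposition \ref{expand}.

If $u>i$ then $\Gamma_u$ is contracted by $g^{-1}$, and if $u'<i'$ then $\Gamma_{u'}$ is contracted by $g$. These
cannot both happen. For $\Gamma_u$ would contain a $2T$-general point, and $g$ would be a local
isomorphism at its image on $\Gamma_{u'}$.

If $u'<i'$, it follows that $u=i$ and $j_0\ge u'-c_2\ge j_1-c_2$. The case $u>i$ is symmetrical. If
$I=[i,i']$, then either $j_0\ge j_1$ or $j_0\le j_1$. So in every case, after reversing time if necessary, $u=i$ and
$j_0\ge j_1-c_2$. Then $m_i\ge a^{j_1-c_1-c_2}>M'$. This is impossible, because $\Gamma_i$ lies in the branch
locus of $\gamma^iA_i$.

The last assertion follows from Proposition \ref{most} and Lemma \ref{transfer}.
\end{proof}

\section{Discriminants and heights}

From now on $n=2$. For a finite separable extension $C$ of $K$, let $\beta(C)$ be the degree of
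its discriminant divisor on $\P^2$, divided by $[C:K]$. Let $\beta_j(C)=\beta(\gamma^{-j}C)$ be the
same quantity computed on $\P^2_j$.

Differents multiply in towers, and the different of $CC'/C$ divides that of $C'/K$. So
\begin{equation}\label{sub}
\beta(C)\le\beta(CC')\le\beta(C)+\beta(C').
\end{equation}
In particular $\beta(A_j)\le d^2M$. Indeed, when $w$ is given weight $M$, the discriminant of $P_j$ becomes a
form of degree at most $d^2M$, and it is divisible by the product of the discriminants of the fields defined by the irreducible factors of $P_j$.

Fix a cover $C$. Let $Y_j$ be the minimal resolution of the normalization of $\P^2_j$ in $C$. We divide all
intersection numbers on models of $C$ by $[C:K]$. Pulling back classes is then an isometry, and we keep the
names $\ell_j,\theta^\pm$ for the pulled back classes. Put $R_j=K_{Y_j}+3\ell_j$, so that $(R_j.\ell_j)=\beta_j(C)$.

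\begin{lemma}\label{nef}
Each $R_j$ is nef. If $|i-j|=1$, then $R_i+3D\ell_i-R_j$ is effective on a model that dominates $Y_i$ and $Y_j$.
\end{lemma}
\begin{proof}
If $R_j$ is not nef then, by the cone theorem, it is negative on a curve whose (unscaled) degree against $-K_{Y_j}$
is $1$, $2$ or $3$. This curve is then orthogonal to $\ell_j$, so is exceptional for the resolution.
That contradicts minimality.

The push-forward of $K_{Y_j}$ to $Y_i$ is $K_{Y_i}$ minus an effective divisor, and that of $\ell_j$ is
$D\ell_i$ minus an effective divisor. By the negativity lemma, the nef class $R_j$ is at most the pull-back of its push-forward.
\end{proof}

Now suppose that $g$ is hyperbolic. Pairing the effective classes of Lemma \ref{nef} with $\theta^+$ gives
$|(R_{j+1}.\theta^+)-(R_j.\theta^+)|\le3D\lambda^{-j}$, and there is a similar bound for $\theta^-$. So the \emph{canonical heights}
$$h^\pm(C)=\lim_{j\to\pm\infty}(R_j.\theta^\pm)\ge0$$
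exist. Since $(1-\lambda^{-1})^{-1}<7$,
\begin{equation}\label{tail}
|(R_j.\theta^\pm)-h^\pm(C)|\le21D\lambda^{\mp j}.
\end{equation}

\begin{proposition}\label{heights}
(1) $\lambda^{\pm j}h^\pm(C)\le2\beta_j(C)+21D$.

(2) $\beta_j(C)\le80D\big(\lambda^jh^+(C)+\lambda^{-j}h^-(C)+42D\big)$.

(3) If $C$ lies in the compositum of covers $C_i$, then $h^\pm(C)\le160D\sum h^\pm(C_i)$.

(4) If $C$ is periodic, then $h^\pm(C)=0$ and $\beta(C)\le3360D^2$.
\end{proposition}
\begin{proof}
For (1) and (2), take $x=R_j$ in (\ref{compare}) and use (\ref{tail}). For (3), combine (1) for $C$,
(\ref{sub}) and (2) for the $C_i$, and let $j\to\pm\infty$. Part (4) follows from (1) and (2).
\end{proof}

We need a lower bound for the heights of covers that are not periodic. It rests on two
lemmas, the first of which is an argument in the manner of Koll\'ar and Matsusaka [KM].

\begin{lemma}\label{bounded}
For all $d,B$ there is $M_0$ with the following property. Let $C$ be a cover of degree $d$ with
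$\beta(C)\le B$ that is defined over a finite field $k_1$ with more than $2^d$ elements. Then $C$ is generated by a root
of a test of type $(d,M_0)$ with coefficients in $k_1$.
\end{lemma}
\begin{proof}
Put $Y=Y_0$. The inverse image $\Gamma\subset Y$ of a general line is integral, and $2p_a(\Gamma)-2=d\beta(C)-2d$.
Since $\Gamma^2>0$, no non-constant morphism from $Y$ to a projective variety contracts $\Gamma$. So $\Gamma$ generates the Albanese variety, and
$\dim\operatorname{Pic}Y\le p_a(\Gamma)$. Also $h^1(\mathcal O_Y)-\dim\operatorname{Pic}Y\le h^2(\mathcal O_Y)$, by
[M, Lecture 27]. Hence $\chi(\mathcal O_Y)\ge1-p_a(\Gamma)\ge-dB/2$.

Regard $V=H^0(Y,m\ell)$ as a subspace of $C$, by means of the line at infinity. If $m>B$ then $H^2(Y,m\ell)=0$, and
Riemann--Roch gives
$$\dim V\ge d(m^2-mB-B)/2.$$
A proper intermediate field $C'$ has degree $d'\le d/2$. By restricting repeatedly to the curve over a general line we get
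$$\dim(V\cap C')\le\sum_{i=0}^m(id'+1)\le dm(m+1)/4+m+1.$$
So, for some $m=m(d,B)$, each $V\cap C'$ is a proper subspace of $V$. There are at most $2^d$ of them, and $V$ is
defined over $k_1$. So some $k_1$-point of $V$ generates $C$. The coefficients of its minimal polynomial are polynomials over $k_1$ of degree at most $dm$.
\end{proof}

\begin{lemma}\label{noether}
For all $D,d,B$ there is $J$ with the following property. If $C$ is a cover of degree at most $d$ and
$\beta_j(C)\le B$ for $|j|\le J$, then $C$ is periodic.
\end{lemma}
\begin{proof}
Consider the triples $(g,g^{-1},P)$, where $g^{\pm1}$ are given by forms of degree at most $D$ and $P$ is an absolutely
irreducible test of type $(d,M_0)$. They are parametrized by a scheme $S$ of finite type over $\Z$, which we
take to be a disjoint union of strata on which the degrees of the forms and $\deg_wP$ are constant. Each point of $S$ defines a separable extension, and
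so numbers $\beta_j$, computed over an algebraic closure of its residue field. By Lemma \ref{bounded} every pair $(g,C)$ in question occurs.

We claim that each $\beta_j$ is lower semicontinuous on $S$. It is constructible, since the normalization
over a geometric generic point spreads out. So it is enough to consider a point of $S$ with values in a discrete valuation ring
$O$. After a finite extension of $O$, we can assume that the normalization $\mathcal Y$ of $\P^2_O$ in the
extension defined by $P(g^{-j}(z),w)$ has geometrically normal generic fibre. The map $\mathcal Y\to\P^2_O$ is
finite, and is flat outside a finite set of closed points.

Now $g^*$ is an automorphism of the local ring of $\P^2_O$ at
the generic point of the closed fibre, and the discriminant of $P$ is a unit there. So the discriminant divisor of $\mathcal Y$
does not contain the closed fibre, and therefore has the same degree on both fibres. On the closed fibre it is the discriminant
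of an order in the specialized extension, so is at least the discriminant of the maximal order. This proves the claim.

Since $S$ is noetherian, there is $J$ such that the closed conditions $\beta_j\le B$ for $|j|\le J$ imply
the same conditions for all $j$. Then all the covers $\gamma^jC$ have $\beta\le B$ and are defined over one finite field. By
Lemma \ref{bounded} they are finite in number.
\end{proof}

\begin{proposition}\label{gap}
There is $\epsilon(D,d)>0$ such that $h^+(C)h^-(C)\ge\epsilon(D,d)$ for every cover $C$ of degree at most $d$ that is not periodic.
\end{proposition}
\begin{proof}
Take $J$ from Lemma \ref{noether}, with $B=4000D^2$. If $h^+(C)h^-(C)<\epsilon$, there is an integer $i$ such that
both $\lambda^ih^+(C)$ and $\lambda^{-i}h^-(C)$ are at most $\sqrt{D\epsilon}$. For $|j|\le J$, Proposition \ref{heights}(2) gives
$$\beta_{i+j}(C)\le80D\big(2D^J\sqrt{D\epsilon}+42D\big).$$
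This is at most $B$ if $\epsilon$ is small, and then $\gamma^{-i}C$ is periodic.
\end{proof}

\section{Rigidity and mixing}

For hyperbolic $g$, let $\Fix(g)$ be the subgroup of $Cr_2(k)$ that fixes every point of the axis. We use the following results.
\begin{itemize}
\item[(a)] [SB, Section 5] If $\Fix(g)$ is infinite, then $g$ normalizes a copy of $\GG_m^2$ or $\GG_a^2$ that acts
with a dense orbit. So $g$ is conjugate to an automorphism of that group followed by a translation. In the second case $\lambda$ is a power of $p$.
\item[(b)] [BC, Theorem B] A surface that has a birational self-map of dynamical degree $\lambda>1$ is rational or is birational to an abelian, K3 or Enriques surface.
\item[(c)] [BC, Theorem C] A hyperbolic element of $Cr_2(k)$ is conjugate to one of degree at most $e^{18}\lambda^{345}$.
\item[(d)] [K], [DM] For a K3 or Enriques surface $Y$ and a prime $l\ne p$, at most $11$ automorphisms of $Y$ act trivially on $H^2(Y,\mathbb Q_l)$.
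\end{itemize}

\begin{lemma}\label{fix}
If $\Fix(g)$ is finite, then its order is bounded in terms of $D$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of $h\in Cr_2(k)$ such that $\deg(g^jhg^{-j})\le160D$ for all $j\in\Z$. It contains $\Fix(g)$,
by Lemma \ref{axis}. An element of $\Sigma$ moves every $\ell_j$ through a bounded distance. So it fixes both ends of the
axis and translates along it by a bounded amount. By the gap theorem, the translations of the axis that come from $Cr_2(k)$ form a discrete group.
So $\Sigma$ lies in finitely many cosets of $\Fix(g)$, and is finite.

Degree is lower semicontinuous in families. So the conditions that define $\Sigma$ cut out a closed subset of a scheme, of finite type over $\Z$,
that parametrizes formulae for $g^{\pm1}$ and $h^{\pm1}$. The number of irreducible components of the geometric fibre of this subset over $g$ is bounded.
Since $\Sigma$ is finite, each component represents a single transformation.
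\end{proof}

\begin{theorem}\label{core}
If $g$ is hyperbolic and not of group type, then $[K_g:K]\le b(D)$. Otherwise $[K_g:K]$ is infinite.
\end{theorem}
\begin{proof}
Suppose that $g$ is hyperbolic and not of group type. Let $C$ be an invariant cover, with group $H$ and minimal model $Y$.
We must bound $|H|$. The automorphism $\gamma$ induces a birational self-map $\tilde g$ of $Y$ that lifts $g$ and normalizes $H$.
Its dynamical degree, computed from the nef and big class $\ell$, is $\lambda$. The surface $Y$ is not abelian, since $g$ is not of group type.
By (b) there remain two cases.

If $Y$ is a K3 or Enriques surface, take $l\in\{3,5\}$ with $l\ne p$. A finite subgroup of $GL_{22}(\Z_l)$ embeds in $GL_{22}(\Z/l)$,
so (d) bounds $|H|$.

If $Y$ is rational then, by (c), we can regard $\tilde g$ as an element of $Cr_2(k)$ of degree at most $e^{18}D^{345}$. Some power of
$\tilde g$ centralizes $H$. So $H$ fixes both ends of the axis of $\tilde g$ and, being finite, lies in $\Fix(\tilde g)$. By (a) this last group is finite,
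since $g$ is not of group type. Lemma \ref{fix} then bounds $|H|$.

Conversely, if $g$ is elliptic then its powers have bounded degree, so it has finite order because $F$ is finite. If $g$ is parabolic then it preserves a pencil [DF], and
acts on the base with finite order. In both cases some power of $g$ fixes a non-constant $u\in K$. The covers $K(u^{1/m})$, for $m$ prime to $p$, are then
periodic and of unbounded degree.

Finally, suppose that $g$ is of group type. For sufficiently divisible $r$ the Lang isogeny $\mathrm{Frob}^r-1$ of $G$ commutes with the group automorphism underlying
$\tilde g$, so $\tilde g$ lifts through it. These isogenies are separable and their degrees are unbounded. The Galois closures over $K$ of the resulting extensions are invariant covers.
\end{proof}

\begin{theorem}\label{plane}
Suppose that $g$ is hyperbolic and not of group type. Then $g$ mixes each cell of $K_g$ in $N$ steps whenever $N\ge2\log M/L(g)+c(D,d)$.
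\end{theorem}
\begin{proof}
Put $b=b(D)$. Since $g$ is defined over $F$, the cover $K_g$ is Galois over $F(z)$, and a choice of an element of $G(K_g)$ descends it to $F$.
We can assume that $q>2^b$. By Proposition \ref{heights}(4) and Lemma \ref{bounded}, $K_g$ is the splitting field of a test whose type is bounded in terms of $D$.
So it has at most $b$ cells, each of density at least $1/b+O(q^{-1/2})$. By Lemma \ref{transfer} it is enough to show that $K_gA_-\cap K_gA_+=K_g$.

Suppose not. Let $C$ be minimal among the covers that lie in this intersection and strictly contain $K_g$. Then $\Gal(C/K_g)$ is a chief factor of
$\Gal(K_gA_-/K)$, which is a subdirect product of groups of order at most $\max(b,d!)$. So the chief factor has at most this order, and
$[C:K]\le d_1=b\max(b,d!)$.

We have $h^\pm(K_g)=0$. By Proposition \ref{heights}(1),
$$h^\pm(\gamma^jA_j)\le\lambda^{\mp j}(2d^2M+21D).$$
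Apply Proposition \ref{heights}(3) to the inclusions $C\subset K_gA_+$ and $C\subset K_gA_-$, and sum the geometric series. This gives
$$h^+(C)\le c_3M\lambda^{-N},\qquad h^-(C)\le c_3M,$$
where $c_3=c_3(D,d)$. Since $C$ is not periodic, Proposition \ref{gap} gives $\lambda^N\le c_3^2M^2/\epsilon(D,d_1)$. This is false if $c$ is large enough.
\end{proof}

\begin{remark}\label{sharp}
Take a test of bounded type that defines a non-periodic double cover. (In the plane, any double cover with $\beta>3360D^2$ will do.) Let $\phi=\pm1$ record its outcome; the mean of $\phi$ on each cell is $O(q^{-1/2})$.
Then $\phi\circ g^j$ is the outcome at time $0$ of a test of degree $O(\deg g^j)$, and also the outcome at time $N$ of a test of degree $O(\deg g^{j-N})$.
So it is both a past and a future statistic. For $i\ge0$ we have $\deg g^i\le a^i$ and $\deg g^{-i}\le a'^{\,i}$, and in the plane
$\deg g^{\pm i}\le160D\lambda^i$ by (\ref{compare}). So the thresholds in Theorems \ref{A} and \ref{B} cannot be lowered by more than an additive constant.
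\end{remark}

\begin{theorem}\label{sensitive}
Suppose that $K_g=K$. The number of $\tau\in PGL_3(F)$ that commute with a non-zero power of $g$ is bounded in terms of $D$. For every other $\tau$, and all future statistics $\Psi,\Psi'$,
$$\av{\Psi\cdot(\Psi'\circ\tau)}=\av\Psi\av{\Psi'}+O(q^{-1/2})$$
whenever $N\ge\log M/L(g)+c(D,d)$.
\end{theorem}
\begin{proof}
By Theorem \ref{core}, $g$ is hyperbolic and not of group type, so $\Fix(g)$ is finite. If $\tau$ commutes with a power of $g$ then, having finite order, it
lies in $\Fix(g)$. So Lemma \ref{fix} gives the first assertion.

For any other $\tau$, put $\delta=(\theta^+.\tau^*\theta^+)$. Two applications of (\ref{compare}) give, for $j\ge0$,
$$\deg(g^j\tau g^{-j})=(\ell_j.\tau^*\ell_j)\le(80D)^2(\lambda^{2j}\delta+6).$$
The conditions $\deg(g^j\tau g^{-j})\le7(80D)^2$ are closed conditions on $(g,\tau)$. So there is $J=J(D)$ such that those with $0\le j\le J$ imply
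all those with $j\ge0$. They do not all hold, for otherwise the $g^j\tau g^{-j}$ would be finite in number and $\tau$ would commute with a power of $g$. Hence $\delta\ge D^{-2J}$.

Let $A_+,A'_+$ be the covers attached to $\Psi,\Psi'$. As in Lemma \ref{transfer}, it is enough to show that $A_+\cap\tau^*A'_+=K$. Otherwise let $C$ be a minimal
non-trivial cover in this intersection, so that $[C:K]\le d!$. As in the previous proof, $h^+$ is at most $c_3M\lambda^{-N}\le c_3$ on both $C$ and $(\tau^{-1})^*C$.
These two covers have the same class $R_0$, since $\tau$ is linear. By (\ref{tail}), both $(R_0.\theta^+)$ and $(R_0.\tau^*\theta^+)$ are at most $c_3+21D$.

Lemma \ref{lorentz} now gives $\beta(C)\le4(c_3+21D)/\delta$. So $h^-(C)$ is bounded in terms of $D$ and $d$, by Proposition \ref{heights}(1).
If $c$ is large enough this contradicts Proposition \ref{gap}.
\end{proof}

Finally we return to H\'enon and Feistel maps.

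\begin{proposition}
Let $g$, of degree $D$, be a composite of maps $(x,y)\mapsto(uy+\varphi(x),x)$ with $u\in F^*$ and $\deg\varphi\ge2$. If $p>\max(D,b(D))$, then $K_g=K$.
\end{proposition}
\begin{proof}
Here $\lambda=D$, which is neither a unit nor a power of $p$. So $g$ is not of group type, and $[K_g:K]<p$. The branch locus of $K_g$ in $\A^2$ is
invariant under $g$. If it is not empty, then $g$ permutes its finitely many places at infinity. At such a place either $|x|\ge|y|$, and then
$|x\circ g^j|$ increases without bound, or $|y|>|x|$, and then $|y\circ g^{-j}|$ does so. This is impossible. So $K_g$ is an \'etale Galois cover of $\A^2$ of degree prime to $p$,
and is therefore trivial.
\end{proof}

\begin{remark}\label{weak}
Some condition on $p$ is needed. If $p=2$, the Feistel map $g(x,y)=(y+x^5+x^2,x)$ has $\lambda=5$, so it is hyperbolic and not of group type. However,
$g^*(xy)=xy+x^6+x^3$, so the trace of $xy$ to $\mathbb F_2$ is constant on every orbit and there are at least two cells. This is a non-linear invariant
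of the kind exploited in [TLS]. Theorem \ref{B} shows that, over large fields, the cells account for every invariant that tests of bounded type can detect.
\end{remark}

\end{document}
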